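\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Wave patterns selected by the transverse flux]{Selection of the time-asymptotic wave pattern by the transverse flux for rotationally invariant viscous conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}: We study large solutions of the system $u_t+(|u|^2u)_x=u_{xx}$, $u\in\RR^n$, with antiparallel far fields. This is the standard model for the compound waves and intermediate shocks of magnetohydrodynamics. Its Riemann problem has a continuum of solutions, one of which is the composite wave of a degenerate Oleinik shock and a rarefaction. We show that the large-time behavior depends on a conserved quantity, the transverse flux $m$, and not only on the far fields. If $m$ is small, the solution converges uniformly to the composite wave. If $m$ is large, it converges uniformly to a different pattern, which contains a shock that violates the Oleinik condition and whose speed is a function of $m$. On the hyperbolic scale, the composite wave is always selected when $m\le\pi$ and never when $m>4\pi$. The wave strengths and the initial perturbation can be arbitrarily large. In particular, the composite wave, which is stable for the scalar equation, is destroyed by transverse perturbations that are arbitrarily small in $H^k$. The proof treats the anti-derivative of the solution as a curve moving by curvature.

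\section{Introduction}

This paper deals with the Cauchy problem for the rotationally invariant system
\begin{equation}\label{eq}
\begin{cases}
u_t+(|u|^2u)_x=\mu u_{xx},& (t,x)\in\RR_+\times\RR,\\
u(0,x)=u_0(x)\to u_\pm,& x\to\pm\infty,
\end{cases}
\end{equation}
where $u\in\RR^n$, $n\ge2$ and $\mu>0$. The system describes weakly nonlinear transverse waves in magnetohydrodynamics (MHD) and in isotropic elasticity; see Cohen--Kulsrud \cite{CK} and Brio--Hunter \cite{BH}. Its characteristic speeds are the Alfv\'en speed $|u|^2$ and the fast speed $3|u|^2$. Solutions with values in a line through the origin obey the non-convex scalar law
\begin{equation}\label{scalar}
w_t+(w^3)_x=\mu w_{xx}.
\end{equation}

For scalar laws the far fields determine the asymptotic wave pattern. This goes back to Il'in--Oleinik \cite{IO} for convex fluxes. For non-convex fluxes see Weinberger \cite{We}, Henkin \cite{He} and Gasnikov \cite{Ga}. When $w_+/w_-<-1/2$, the pattern for \eqref{scalar} is a degenerate Oleinik shock with an attached rarefaction. Huang--Wang--Zhang \cite{HWZ} proved its stability under small $H^1$ perturbations, for weak rarefactions, by the $a$-contraction method of Kang--Vasseur \cite{KV}. Kang--Kwon--Shim \cite{KKS} obtained uniform $L^2$ bounds for large perturbations, and Eun--Han--Kim \cite{EHK} allowed dispersion and stronger rarefactions. A shock and a rarefaction of different families in non-convex viscoelasticity are treated in \cite{HWZ2}.

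In MHD this composite wave is the compound wave found by Brio--Wu \cite{BW}, and its physical relevance has long been disputed. The reason is that the Riemann problem with antiparallel transverse fields has many solutions. Takahashi--Yamada \cite{TY} exhibited a one-parameter family of them for the Brio--Wu data, running from the compound wave to a rotational discontinuity. The numerical and formal work of Wu \cite{Wu} and Kennel--Blandford--Wu \cite{KBW} points to the out-of-plane magnetic flux as the deciding quantity. Falle--Komissarov \cite{FK} argue that these shocks should be rejected. On the rigorous side, Freist\"uhler \cite{Fr} showed that viscous and inviscid admissibility disagree for \eqref{eq}. Freist\"uhler--Liu \cite{FL} proved that certain overcompressive profiles of \eqref{eq} are stable under small perturbations. We know of no earlier theorem that says which of the competing patterns is reached from large data.

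Here we prove such a theorem for \eqref{eq}, in the whole range of far fields for which the composite wave exists. The only restriction on the perturbation, apart from exponential localization, concerns its transverse flux $m$. Small flux selects the composite wave. Large flux selects an intermediate shock followed by a fast wave, and the state between them is a strictly monotone function of $m$. A bounded interval of values of $m$ remains open; see Remark 2.3.

There are two main difficulties. First, the system has neither a comparison principle nor an $L^1$ contraction, and the solution need not start near any wave pattern. Second, for the shocks selected at large $m$, the jump and the only outgoing mode are both parallel to $u_-$. Hence the hyperbolic stability condition of the general theory \cite{HZ} fails. Transverse mass can neither be absorbed by a shift nor be carried away, and it changes the speed of the shock instead.

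Our starting point is that the anti-derivative of $u$ is a curve in $\RR^n$ which moves with velocity $|u|^2$ times its curvature. It becomes exponentially close to a planar convex hairpin of width $m$, and the shock sits at the tip. This resembles the convergence of curve shortening flow to the grim reaper (see \cite{CCD}), except that the factor $|u|^2$ is itself unknown and may come close to zero. We use barriers for the curve when $m\le\pi$, and a Lyapunov functional when $m$ is large. The functional contains a monotone weight in the spirit of Goodman \cite{Go} and of \cite{KV,HWZ}. Our weight is transported by the solution, so no equation for a shift is needed.

Section 2 describes the waves and states the main result. Section 3 reformulates the problem for a convex curve and derives the result from three propositions, which are proved in Section 4. Section 5 contains the proofs of two preliminary lemmas.

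\section{Preliminaries and main result}

Let $u_+=-bu_-\neq0$ with $b\ge1/2$. Denote by $u^\perp$ the component of $u$ orthogonal to $u_-$. We assume that
\begin{equation}\label{data}
|u_0(x)-u_\pm|\le Ce^{-c|x|}\qquad\text{for }\pm x>0,
\end{equation}
with arbitrary constants $C,c>0$. The \emph{transverse flux} is the conserved dimensionless number
\[
m:=\frac{|u_-|}{\mu}\Big|\int_\RR u_0^\perp\,dx\Big|.
\]
After a scaling and a rotation, we have
\begin{equation}\label{norm}
\mu=1,\qquad u_-=e_1,\qquad u_+=-be_1,\qquad \int_\RR u_0^\perp\,dx=me_2 .
\end{equation}
Vectors $pe_1+qe_2$ are written as $(p,q)=r(\cos\theta,\sin\theta)$. A function is called \emph{negligible} on a region if it and each of its derivatives are $O(e^{-c(t+|x|)/\sqrt t})$ there for $t\ge1$, with some $c>0$.

\medskip
\noindent{\bf Intermediate shocks.} For $\frac12\le\beta<1$, the jump from $e_1$ to $-\beta e_1$ has speed
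\[
\sigma_\beta=1-j,\qquad j=j_\beta:=\beta(1-\beta).
\]
For $\beta=\frac12$ it is the degenerate Oleinik shock, with speed $\frac34$. For $\beta>\frac12$ we have $\sigma_\beta<3\beta^2$, so the Oleinik condition fails and there is no scalar profile. The profiles of the system solve
\begin{equation}\label{ode}
u'=(|u|^2-\sigma_\beta)u-je_1,\qquad u(-\infty)=e_1,\quad u(+\infty)=-\beta e_1 .
\end{equation}
We consider profiles $(p,q)$ with $q\ge0$ and $p(0)=0$, and call $\int q\,dx$ their flux.

\begin{lemma}\label{Lprof}
{\rm(1)} For $\beta=\frac12$ there is at most one profile with a given flux.

{\rm(2)} For $\frac12<\beta<1$ there is exactly one profile. Its orbit is a graph $r=R(\theta)$, $0<\theta<\pi$, with $\beta\le R\le1$, and $\theta'=j\sin\theta/R(\theta)$. Its flux
\begin{equation}\label{kin}
M(\beta)=\frac1{j_\beta}\int_0^\pi R^2\,d\theta
\end{equation}
is an increasing bijection from $(\frac12,1)$ onto $(m_*,\infty)$, where $\pi\le m_*\le4\pi$.

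{\rm(3)} If $\beta\ge0.9$, then $0\le-R'(\theta)\le j\sin\theta$.
\end{lemma}

Set $\beta(m)=\frac12$ for $m\le m_*$ and $\beta(m)=M^{-1}(m)$ for $m>m_*$. By \eqref{kin}, $\beta(m)=1-\pi/m+O(m^{-2})$ as $m\to\infty$. We write $u^S_m$ for the profile with flux $m$ and right state $-\beta(m)e_1$. For small $m$, its existence will follow from the proof below.

\medskip
\noindent{\bf Scalar waves.} For $0<w_-\le w_+$, let $w^r(x/t;w_-,w_+)$ be the rarefaction wave for the flux $w^3$. Let $w^S(\cdot\,;w_l,w_r)$ be the decreasing profile of \eqref{scalar} for an admissible shock. Given a shock position $Y(t)$, define
\[
\tilde w(t,x;w_-,w_+)=
\begin{cases}
w^r(x/t;w_-,w_+),&0<w_-\le w_+,\\
w^S(x-Y(t);w_-,w_+),&w_->w_+>0,\\
w^S(x-Y(t);1,-\frac12)-w^r(x/t;\frac12,b)+\frac12,&(w_-,w_+)=(1,-b).
\end{cases}
\]
We need the following variant of the scalar results quoted in the introduction.

\begin{lemma}\label{Lscal}
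Let $(w_-,w_+)$ be one of these pairs, and let $s$ be smaller than all wave speeds of its Riemann solution. Let $w$ be bounded, together with its derivatives, on $\{t\ge t_0,\ x\ge st\}$. Suppose that
\[
w_t+(w^3)_x=w_{xx}+g_x,\qquad w(t,+\infty)=w_+,\qquad \lim_{t\to\infty}w(t,st)=w_-,
\]
with $g$ negligible. Then $\sup_{x\ge st}|w-\tilde w|\to0$ as $t\to\infty$. If there is a shock, this holds with some $Y$ such that $Y(t)/t$ tends to the shock speed. The same is true on the whole line if $w(t,-\infty)=w_-$.
\end{lemma}

\noindent{\bf Composite wave.} The inviscid composite wave is $u^c(x/t)$, where
\[
u^c(\xi)=e_1\quad(\xi<\tfrac34),\qquad u^c(\xi)=-w^r(\xi;\tfrac12,b)\,e_1\quad(\xi>\tfrac34).
\]
For each $\beta\in(\frac12,1)$, the same Riemann problem is also solved by the shock from $e_1$ to $-\beta e_1$ together with the fast wave from $-\beta e_1$ to $-be_1$.

\medskip
\noindent{\bf Main result.}

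\begin{theorem}\label{T}
There are absolute constants $0<m_1<\pi$ and $m_2>4\pi$ with the following property. Let $b\ge\frac12$, let $u_0$ satisfy \eqref{data} and \eqref{norm}, and let $u$ be the global bounded solution of \eqref{eq}.

{\rm(1)} If $m\le m_1$, there is a $C^1$ function $X$ with $\dot X(t)\to\frac34$ such that
\[
\lim_{t\to\infty}\sup_{x\in\RR}\Big|u(t,x)-u^S_m(x-X(t))+\big(w^r(x/t;\tfrac12,b)-\tfrac12\big)e_1\Big|=0 .
\]

{\rm(2)} If $m\ge m_2$ and $\beta=\beta(m)$, there is a $C^1$ function $X$ with $\dot X(t)\to\sigma_\beta$ such that
\[
\lim_{t\to\infty}\sup_{x\in\RR}\Big|u(t,x)-u^S_m(x-X(t))+\big(\tilde w(t,x;\beta,b)-\beta\big)e_1\Big|=0 .
\]
When $b<\beta$, the position of the fast shock satisfies $Y(t)/t\to\beta^2+\beta b+b^2$.

{\rm(3)} If $m\le\pi$, then $u(t,t\xi)\to u^c(\xi)$ in $L^1_{\rm loc}(\RR)$ as $t\to\infty$.

{\rm(4)} If $m>4\pi$, then
\[
\liminf_{t\to\infty}\int_0^2|u(t,t\xi)-u^c(\xi)|\,d\xi\ge\frac14-\frac\pi m>0 .
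\]
\end{theorem}

\noindent{\bf Remark 2.1.} Part (1) extends the stability of the composite wave to the system, with no smallness of the localized perturbation or of the rarefaction. In contrast, the $H^1$ stability of \cite{HWZ} does not extend. Add $m\delta\chi(\delta x)e_2$ to any scalar data satisfying \eqref{data}, where $\chi\in C_c^\infty$, $\int\chi=1$ and $m\ge m_2$. This perturbation is $O(\delta^{1/2})$ in every $H^k$. By (2), $u(t,t\xi)\to e_1$ for $\frac34<\xi<\sigma_{\beta(m)}$, whereas $u^c\cdot e_1\le-\frac12$ there.

\medskip
\noindent{\bf Remark 2.2.} The functions $u(t/\mu,x/\mu)$ solve \eqref{eq} with viscosity $\mu$, and their initial data differ from the Riemann data by $O(\mu)$ in $L^1$. So a continuum of solutions of one Riemann problem are vanishing viscosity limits. All of them take values in $\RR e_1$. The equation $M(\beta)=m$ is a kinetic relation for these nonclassical solutions of the scalar law. It plays the role of the relation produced by dispersion in \cite{JMS}.

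\medskip
\noindent{\bf Remark 2.3.} We do not identify the limit for $\pi<m<m_2$, and for $m_1<m\le\pi$ we prove only (3). We expect the conclusion of (2) to hold for every $m$, so that $m_*$ would be the exact threshold. The constant $\pi$ in (3) cannot be replaced by a number larger than $m_*$, since for $m>m_*$ and $b=\beta(m)$ one may take $u_0=u^S_m$.

\section{Reformulation of the problem}

\subsection{The anti-derivative as a curve}
Solutions of \eqref{eq} satisfy
\begin{equation}\label{ent}
|u|_t+(|u|^3)_x\le|u|_{xx},\qquad (|u|^2)_t+\tfrac32(|u|^4)_x\le(|u|^2)_{xx}.
\end{equation}
Hence $|u|\le\|u_0\|_{L^\infty}$ and the solution is global. We use standard interior estimates and the Harnack inequality \cite{Li} freely. Replacing $u_0$ by $u(1,\cdot)$, we may assume that $u$ has bounded derivatives for $t\ge0$. The exponential decay \eqref{data} persists, with derivatives, on bounded time intervals.

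By \eqref{ent}, $|u|$ lies below the solution of \eqref{scalar} with data $\max\{|u_0|,1\}$. So Lemma \ref{Lscal} gives
\begin{equation}\label{rb}
|u(t,x)|^2\le\max\Big\{1,\frac{x}{3t}\Big\}+o(1)\quad\text{as }t\to\infty,\text{ uniformly in }x .
\end{equation}
Define
\[
U=(U^1,U^\perp):=(x-t)e_1+\int_{-\infty}^x(u-e_1)\,dx',\qquad L:=\partial_t+|u|^2\partial_x-\partial_x^2 .
\]
Then $U_x=u$ and $LU=0$. Thus all components of $U$ solve one scalar linear equation. In particular, $U^\perp$ is bounded.

\begin{lemma}\label{Lrec}
We have $U^1\le x-t+C$ and $U^1\le C-c(t+|x|)$.
\end{lemma}

\begin{proof}
The function $\Phi=U^1-x+t$ satisfies $L\Phi=1-|u|^2\le1-(u^1)^2\le C|\Phi_x|$. It is bounded above at $t=0$, so the maximum principle gives the first bound.

Choose $0<\kappa\le\frac12$ with $8\kappa^2\sup|U^\perp|^2\le1$, and now let $\Phi=U^1+\kappa x+\kappa|U^\perp|^2-2\kappa^3t$. Since $u^1=\Phi_x-\kappa-2\kappa U^\perp\cdot u^\perp$,
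\[
L\Phi=\kappa\big((u^1)^2-|u^\perp|^2-2\kappa^2\big)\le C|\Phi_x| .
\]
As $\kappa\le b$, the function $\Phi(0,\cdot)$ is bounded above. Hence $U^1\le C-\kappa(x-t/2)$. Use this for $x\ge3t/4$, and the first bound for $x\le3t/4$.
\end{proof}

\subsection{Construction of a convex curve}

\begin{lemma}\label{Lcurve}
There is a solution $\Gamma=(P,Q)$ of $L\Gamma=0$, with values in the $(e_1,e_2)$-plane, such that $U-\Gamma$ is negligible. Write $\Gamma_x=(p,q)=r(\cos\theta,\sin\theta)$.

{\rm(1)} The function $p(t,\cdot)$ has exactly one zero $X(t)$, which is simple. With $A(t):=P(t,X(t))=\max_xP(t,x)$, we have
\begin{equation}\label{conv}
0\le q\,(A-P)\le m|p| .
\end{equation}

{\rm(2)} If $m=0$, then $Q=0$. If $m>0$, then $q>0$ and $\theta_x>0$. As $x$ runs over $\RR$, $Q$ runs over $(0,m)$ and $\theta$ over $(0,\pi)$. On compact subintervals of $t>0$, $q$ is comparable to $e^{-|x|}$ and $|q_x|+|q_{xx}|\le Cq$.
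\end{lemma}

\begin{proof}
Put
\[
P(0,x)=x-(1+b)\ln(1+e^{x-x_0}),\qquad Q(0,x)=\frac{m}{1+e^{x_0-x}},
\]
where $(1+b)x_0=\lim_{x\to+\infty}(U^1(0,x)+bx)$. Then $U(0,\cdot)-\Gamma(0,\cdot)$ decays exponentially at both ends. Let $Z$ be the bounded solution of $LZ=0$ with these data, and set $\Gamma=U-Z$. The components of $\Gamma$ beyond the second vanish by uniqueness.

The function $\exp(\alpha U^1+\alpha^2\|u\|_{L^\infty}^2t)$ is a supersolution of $L$. For small $\alpha>0$, a multiple of it dominates each component of $\pm Z$ at $t=0$, and hence for all $t$. By Lemma \ref{Lrec}, $|Z|\le Ce^{-c(t+|x|)}$ if $\alpha$ is small enough. Interior estimates give the same bound for the derivatives.

Both $p$ and $q$ solve $v_t+(|u|^2v)_x=v_{xx}$. If $m>0$, comparison with multiples of $e^{\pm Ct}/\cosh x$ and interior estimates give the bounds on $q$. Also $\int q\,dx=m$. At $t=0$,
\[
m\,p/q=e^{x_0-x}+1-b-be^{x-x_0}
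\]
is strictly decreasing. So for each $\nu\in\RR$, the solution $p-\nu q$ initially has exactly one zero, and its limits at $-\infty$ and $+\infty$ are always $1$ and $-b$. The number of zeros does not increase, and it drops whenever there is a multiple zero \cite{An}. Thus there is exactly one zero at all times, and it is simple. This proves $(\cot\theta)_x<0$. The case $\nu=0$, which also applies when $m=0$, gives $X(t)$.

Finally, $|\cot\theta|$ decreases as one moves from $x$ to $X$. Hence $A-P=\int_x^Xq\cot\theta\,dx'\le m|\cot\theta(t,x)|$, which is \eqref{conv}.
\end{proof}

It suffices to prove Theorem \ref{T} with $(p,q)$ in place of $u$. From now on we write
\[
|u|^2=r^2+\ve,\qquad \ve\ \text{negligible}.
\]

\begin{lemma}\label{Lright}
Let $s>1$. On $x\ge st$, the function $q$ is negligible, and $p\le-\frac12+o(1)$ uniformly as $t\to\infty$. In particular, $X(t)<st$ for large $t$, and $0\le\pi-\theta\le Cq$ on $x\ge st$ for large $t$.
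\end{lemma}

\begin{proof}
Let $v$ be a bounded function that is at most the right side of \eqref{rb}. For $0<\alpha\le1$ put $H=t\exp(-\alpha(x-st)/\sqrt t)$. If $x\ge st$ and $t\ge T$ with $T$ large, then
\[
H_t+vH_x-H_{xx}\ge\frac{\alpha}{\sqrt t}\Big(\frac{s+x/t}2-v\Big)H\ge\frac{c\alpha}{\sqrt t}H .
\]
Suppose that $F$ decays exponentially as $x\to+\infty$, that $F_x$ is bounded, and that $F_t+vF_x-F_{xx}\le Ce^{-cx/\sqrt t}$. Take $\alpha$ small and then $C'$ large. Then $F-C'H$ is a subsolution, it is negative at $t=T$, and its $x$-derivative is positive on $x=st$. Therefore $F\le C'H$.

Take first $F=m-Q$ and $v=|u|^2$. Since $s>1$ is arbitrary, interior estimates show that $q$ is negligible on each region $x\ge st$. There $p$ solves \eqref{scalar} with a negligible source. By Kato's inequality, we may next take $F=\int_x^\infty(p+\frac12)_+dx'$, with $v=p^2-\frac p2+\frac14$ where $p>-\frac12$ and $v=0$ elsewhere. Note that $v\le\max\{\frac34,p^2\}$. Since $p$ is Lipschitz, the bound on $F$ gives the bound on $p$.
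\end{proof}

\subsection{The main estimates} Let
\[
P^c(\xi):=\min\big\{\kappa\xi-\kappa^3:\ \kappa\in[-b,-\tfrac12]\cup\{1\}\big\}.
\]
Then $(P^c)'e_1=u^c$, and $P^c$ has its strict maximum $-\frac14$ at $\xi=\frac34$.

\begin{proposition}\label{P1}
If $m\le\pi$, then $P(t,t\xi)/t\to P^c(\xi)$ locally uniformly.
\end{proposition}

\begin{proposition}\label{P2}
There is an absolute $m_1>0$ such that the following holds for $m\le m_1$.

{\rm(1)} We have $X(t)/t\to\frac34$. For each $\delta>0$ there is $D$ such that, for large $t$, $(p,q)$ is within $\delta$ of $e_1$ on $x\le X-D$, and within $\delta$ of $-w^r(x/t;\frac12,b)e_1$ on $x\ge X+D$.

{\rm(2)} Every local limit of $(p,q)(t,X(t)+\cdot)$ as $t\to\infty$ is a profile with $\beta=\frac12$ and flux $m$.
\end{proposition}

For $m>m_*$, let $R$ and $j$ belong to $\beta=\beta(m)$, and define
\begin{equation}\label{vars}
z=\frac r{R(\theta)},\qquad k=\theta_x,\qquad K=\frac{j\sin\theta}{R(\theta)},\qquad \lambda(t)=z(t,X(t)).
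\end{equation}
The profile $u^S_m$ is characterized, up to translation, by $z=1$ and $k=K$.

\begin{proposition}\label{P3}
There is an absolute $m_2$ such that, for $m\ge m_2$, we have $\beta\ge0.9$ and, for some $T$,
\[
\sup_{t\ge T}\int_{-\infty}^{1.05t}(z-1)^2dx+\int_T^\infty\!\!\int_{-\infty}^{1.05t}\Big(z_x^2+\frac{z(k-\lambda K)^2}K\Big)dx\,dt<\infty .
\]
\end{proposition}

\subsection{Time-asymptotic behaviors}
We now prove Theorem \ref{T}.

\emph{Part (1).} By Proposition \ref{P2}(2) and Lemma \ref{Lprof}(1), $(p,q)(t,X(t)+\cdot)$ converges locally to $u^S_m$, with all derivatives. Proposition \ref{P2}(1) covers the rest of the line. Also $\dot X=-p_t/p_x\to\frac34$.

\emph{Part (2).} By Lemma \ref{Lprof}(3), $z$ is a Lipschitz function of $(p,q)$, hence of $(t,x)$. Proposition \ref{P3} and the Sobolev inequality show that $\sup_{x\le1.05t}|z-1|^4$ is integrable in $t$. It is also Lipschitz in $t$, so it tends to zero. In particular $\lambda\to1$, and $r\ge\frac12$ on $x\le1.05t$ for large $t$. There $k-K$ is Lipschitz, and the integral bound forces $k-K\to0$ uniformly.

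Since $\theta(t,X(t))=\pi/2$, Gronwall's inequality shows that $\theta(t,X(t)+\cdot)$ converges locally to the angle of $u^S_m$. The convergence is uniform because $\theta$ is monotone. Thus $(p,q)-u^S_m(x-X(t))\to0$ uniformly on $x\le1.05t$, and $\dot X=-p_t/p_x\to\sigma_\beta<1$.

It follows that $w=-p$ tends to $\beta$ along $x=1.05t$. The wave from $\beta\ge0.9$ to $b\ge\frac12$ has speeds larger than $1.5$. By Lemma \ref{Lright}, we can apply Lemma \ref{Lscal} on $x\ge1.05t$ with $g=-(q^2+\ve)w$. This proves (2).

\emph{Part (3).} Put $p_T(\tau,\xi)=p(T\tau,T\xi)$ and $p^c=(P^c)'(\xi/\tau)$. We have $P_x=p$, $P_t=p_x-(p^2+q^2+\ve)p$ and $\int q\,dx=m$. So Proposition \ref{P1} gives $p_T\rightharpoonup p^c$ and $p_T^3\rightharpoonup(p^c)^3$ on $\tau>0$. It also gives $X(t)/t\to\frac34$. Hence $p_T$ has a fixed sign near any point off the line $\xi=3\tau/4$, for large $T$. Strict convexity of $|p|^3$ now yields $p_T\to p^c$ in $L^2_{\rm loc}$ of space-time.

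Integrate the second inequality of \eqref{ent} from $T\tau$ to $T$, and average over $\tau\in[1-\delta,1]$. For every test function $\chi\ge0$ we obtain
\[
\limsup_{T\to\infty}\int\chi\,|u(T,T\xi)|^2d\xi\le\int\chi\,|u^c|^2d\xi+C\delta .
\]
Since $\delta$ is arbitrary and $u(T,T\cdot)\rightharpoonup u^c$, the convergence is strong.

\emph{Part (4).} By \eqref{rb} and Lemma \ref{Lright},
\[
\frac d{dt}\int_\RR Pq\,dx=\int_\RR(qp_x-pq_x)\,dx=-\int_0^\pi r^2d\theta\ge-\pi-o(1).
\]
Since $\int Pq\,dx\le mA$, we get $A\ge-(\pi/m+o(1))t$. Lemma \ref{Lrec} gives $P(t,0)\le C-t$ and $X\ge t+A-C$. Thus $0<X<2t$ for large $t$, and
\[
\int_0^{X/t}p(t,t\xi)\,d\xi=\frac{A-P(t,0)}t\ge1-\frac\pi m-o(1).
\]
On the other hand, $\int_0^{X/t}u^c\cdot e_1\,d\xi\le\frac34$. This proves (4). \qed

\section{A priori estimates}

\subsection{Proof of Proposition \ref{P1}}
\emph{Step 1: the lower bound.} Let $h$ be the concave envelope of $\kappa^3$ on $[-b,1]$. It equals $\kappa^3$ on $[-b,-\frac12]$ and is affine on $[-\frac12,1]$. For $\ell\ge1$ set
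\[
W(t,x)=\min_{-b\le\kappa\le1}\big(\kappa x-th(\kappa)+\tfrac12\ell\kappa^2\big)\ \ge\ tP^c(x/t).
\]
The minimizer $\kappa$ is unique and is $\ell^{-1}$-Lipschitz in $x$. Moreover $W_x=\kappa$ and $W_t=-h(\kappa)$. We have $P-W\ge-C\ell$ at $t=0$ and in the limits $x\to\pm\infty$.

Suppose that $(P-W)(t,\cdot)$ has a global minimum at $x$. Then $p=\kappa$ and $p_x\ge-1/\ell$ there. If $\kappa>0$, then
\[
A-P\ge\max W(t,\cdot)-W\ge\ell\kappa^2/2,
\]
and \eqref{conv} gives $q\kappa\le2m/\ell$. So for either sign of $\kappa$,
\[
(P-W)_t=p_x+h(\kappa)-\kappa^3-q^2\kappa-\ve\kappa\ge-C(\ell^{-1}+|\ve|).
\]
Consequently $P\ge W-C(\ell+t/\ell)$. Choosing $\ell=\sqrt t$ gives
\begin{equation}\label{low}
P\ge tP^c(x/t)-C\sqrt t,\qquad A\ge-t/4-C\sqrt t\qquad(t\ge1).
\end{equation}

\emph{Step 2: the sonic slope.} Only this step uses $m\le\pi$. For small $\eta>0$ let $\psi'(y)=\tan(\eta-\frac{m-y}2)$. Then $\psi$ is smooth on $[0,m]$, $\psi'\le\tan\eta$ and $2\psi''=1+\psi'^2$. Put $\Phi=P+x/2+\psi(Q)$. Since $p=\Phi_x-\frac12-\psi'q$,
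\[
L\Phi=\tfrac12(r^2+\ve)-\psi''q^2\le C_\eta|\Phi_x|+\tfrac18+\tfrac12\psi'q+|\ve| .
\]
The function $\Phi(0,\cdot)$ is bounded above because $b\ge\frac12$. Apply the maximum principle, using $\psi'q\le C\eta$, and let $\eta\to0$. We obtain
\begin{equation}\label{sonic}
\sup_x\,(P+x/2)\le t/8+o(t).
\end{equation}

\emph{Step 3: the other slopes.} Let $\frac12<\kappa<b$ and $\Phi=P+\kappa x-\kappa^3t$. This function tends to $-\infty$ as $|x|\to\infty$. Suppose that its maximum in $x$ is nonnegative. At the maximum point, \eqref{sonic} gives $x\ge(\kappa^2+\frac\kappa2+\frac14-o(1))t$, and then
\[
P\le-\Big(\frac{\kappa^2}2+\frac\kappa4-o(1)\Big)t .
\]
Since $\frac{\kappa^2}2+\frac\kappa4>\frac14$, \eqref{low} yields $A-P\ge ct$ for large $t$. Hence $q\le C/t$ by \eqref{conv}. At this point $p=-\kappa$ and $p_x\le0$, so $\Phi_t\le\kappa(q^2+\ve)\le Ct^{-2}$. Thus $\Phi$ is bounded above.

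Together with \eqref{sonic} and Lemma \ref{Lrec}, this gives $\limsup P(t,t\xi)/t\le P^c(\xi)$. The proposition follows from \eqref{low} and the Lipschitz bound on $P$. \qed

\subsection{Proof of Proposition \ref{P2}}
By \eqref{rb}, for large $t$ we have $r^2\le\frac32$ on $x\le2t$, and the derivatives of $(p,q)$ are bounded there by absolute constants. In this subsection $C$ and $c$ are absolute, and $m\le m_1\le\frac18$.

\emph{Step 1: comparison with a scalar solution.} Let $\psi(y)=8my-4y^2$. On $[0,m]$ we have $0\le\psi\le4m^2$ and $0\le\psi'\le1$. For $\Phi=P\pm\psi(Q)$, a direct calculation gives
\[
\pm(\Phi_t+\Phi_x^3-\Phi_{xx})=8q^2+2\psi'q\,\Phi_x^2\mp(1+\psi'^2)q^2\Phi_x\mp\ve\Phi_x .
\]
On $x\le2t$ we have $|\Phi_x|\le2$, so the right side is at least $-2|\ve|$. On $x\ge2t$ it is negligible. Let $W$ solve $W_t+W_x^3=W_{xx}$ with $W(T,\cdot)=P(T,\cdot)$. If $T$ is large, the maximum principle gives
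\begin{equation}\label{PW}
|P-W|\le5m_1^2\qquad(t\ge T).
\end{equation}

Lemma \ref{Lscal} applies to $w=W_x$ with the states $(1,-b)$. Normalize $w^S(0)=0$, so that $(w^S)'(0)=-\frac14$. By \eqref{PW} and interpolation, $|p-w|+|p_x-w_x|\le Cm_1^{1/2}$ on $x\le2t$ for large $t$. If $m_1$ is small, then for large $t$
\begin{equation}\label{tight}
|X-Y|\le1,\quad \dot A=p_x(t,X)\le-\tfrac18,\quad|\dot X|\le C,\quad|p|\ge c\min\{1,|x-X|\}.
\end{equation}
For $x\ge2t$ the last bound comes from Lemma \ref{Lright}. In particular, $X/t\to\frac34$ and $A-P\ge c|x-X|-C$.

\emph{Step 2: proof of (1).} Let $t_i\to\infty$ and $|x_i-X(t_i)|\to\infty$. Translate by $(t_i,x_i)$ and pass to a subsequence. Then $w$ converges locally to a constant $\kappa$, and $q\to0$ by \eqref{conv}. The difference $P-W$ converges to a bounded solution $Z$ of
\[
Z_t+(\kappa+Z_x)^3-\kappa^3=Z_{xx}\qquad\text{on }\RR^2 .
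\]
Add a constant so that $Z\ge0$. With $\cL=\partial_t+3(\kappa+Z_x)^2\partial_x-\partial_x^2$, we have $\cL Z_x=0$ and $\cL Z=(3\kappa+2Z_x)Z_x^2$. So for large $N$ the function $(t-t_0)Z_x^2+e^{NZ}$ is a subsolution on $t\ge t_0$. Letting $t_0\to-\infty$ gives $Z_x=0$. Hence $p-w\to0$ at $(t_i,x_i)$, which proves (1).

\emph{Step 3: the flux stays in the shock layer.} Put $H=e^{(P-A)/16}$. By \eqref{tight}, $H\le Ce^{-c|x-X|}$ and
\begin{equation}\label{LH}
LH=\Big(-\frac{\dot A}{16}-\frac{p^2}{256}\Big)H\ge\frac H{512}\qquad(x\le2t,\ t\text{ large}).
\end{equation}
Starting at a large time $T'$, compare $Q$ on $x\le X$, and $m-Q$ on $X\le x\le2t$, with
\[
\big(m+C_{T'}e^{-(t-T')/512}\big)H+\sup_{\tau\ge T'}\big(m-Q(\tau,2\tau)\big).
\]
The last term tends to zero as $T'\to\infty$, by Lemma \ref{Lright}.

Now translate by $(t_i,X(t_i))$, where $t_i\to\infty$, subtract $A(t_i)$ from $P$, and pass to a limit. We keep the same letters for the limit. It is defined on $\RR^2$ and has $\ve=0$. It satisfies \eqref{LH} and the last three bounds of \eqref{tight} everywhere. By the comparison above, $Q\le mH$ on $x\le X$ and $m-Q\le mH$ on $x\ge X$. Interior estimates give $q\le CmH$, and $\int q\,dx=m$. So at every time half of the mass of $q$ lies within distance $C$ of $X$. The Harnack inequality gives $q\ge cm$ on $|x-X|\le1$.

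\emph{Step 4: the limit is a traveling wave.} For the limit, set
\[
V=\Gamma_t+\tfrac34\Gamma_x+\tfrac14e_1=(p,q)_x-(r^2-\tfrac34)(p,q)+\tfrac14e_1,\qquad N=\sup_{\RR^2}|V| .
\]
By (1) and interpolation, $V\to0$ as $|x-X(t)|\to\infty$, uniformly in $t$. Differentiating $L\Gamma=0$ gives
\[
LV=-2(pV_{1x}+qV_{2x})\,(p,q).
\]
Interior estimates for this linear system yield $|V_x|\le CN$.

We use the following form of the maximum principle. A subsolution on $\RR^2$, bounded together with its derivatives, is nonpositive if its upper limit as $|x-X(t)|\to\infty$ is nonpositive uniformly in $t$. Indeed, a positive supremum would be attained by a limit of translates, contradicting the strong maximum principle.

First, $|LV_2|\le CNq\le CNm\,LH$. Hence $|V_2|\le CNm$. Next,
\[
|(L+2p^2\partial_x)V_1|=2|pqV_{2x}|\le CNq .
\]
If $m=0$, this already gives $V_1=0$. If $m>0$, the function $\chi=2Q-Q^2/(2m)$ satisfies $0\le\chi\le2m$ and
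\[
(L+2p^2\partial_x)\chi\ge q\,(2p^2+q/m)\ge cq .
\]
Hence $|V_1|\le CNm$. We conclude that $N\le Cm_1N$, so $N=0$ if $m_1$ is small. The equation $V=0$ is \eqref{ode} with $\beta=\frac12$. \qed

\subsection{Proof of Proposition \ref{P3}}
By \eqref{kin}, $j\le\pi/m$. So $j$ is small and $\beta\ge0.9$ when $m$ is large. Again $C$ and $c$ are absolute. We take $t$ large, and the terms $O(t^{-2})$ may depend on the solution. By \eqref{rb}, $0<z\le2$ on $x\le2t$. From \eqref{vars} and \eqref{kin},
\begin{equation}\label{mass}
R^2zK=jq,\qquad\int_\RR R^2zK\,dx=jm=\int_0^\pi R^2d\theta\le\pi .
\end{equation}

Fix a smooth nonincreasing function $\omega$ with $\omega=1$ on $(-\infty,1.05]$ and $\omega=0$ on $[1.1,\infty)$. Below, $\omega$ and its derivatives are evaluated at $x/t$. Define
\[
D_1=\int_\RR\omega\big(z_x^2+zK(z-1)^2\big)dx,\qquad D_2=\int_\RR\frac{z(k-\lambda K)^2}K\,dx .
\]
No positive lower bound on $z$ is known at this stage, so we keep track of the factors $z$.

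\begin{lemma}\label{Losc}
For $x\le1.05t$ we have $(z-\lambda)^2\le CD_1/\sqrt{j\sin\theta}$.
\end{lemma}

\begin{proof}
The angle $\theta$ is monotone and equals $\pi/2$ at $X<1.05t$. So between $x$ and $X$ we have $K\ge j\sin\theta(t,x)$ and $\omega=1$. Therefore
\[
D_1\ge2\sqrt{j\sin\theta(t,x)}\,\Big|\int_\lambda^{z(t,x)}\sqrt s\,|s-1|\,ds\Big| .
\]
For $z,\lambda\in[0,2]$, the last factor is at least $c(z-\lambda)^2$.
\end{proof}

\noindent{\bf Estimation of the shape.} Let $\bar Q(\theta)=j^{-1}\int_0^\theta R^2$. This function maps $[0,\pi]$ onto $[0,m]$; denote its inverse by $\bar\theta$. Using $y=Q(t,x)$ as the space variable, define
\[
E_2=\int_0^mB(\theta,y)\,dy,\qquad B(\theta,y)=\int_{\bar\theta(y)}^\theta\frac{\bar Q(s)-y}{\sin^2s}\,ds\ge0 .
\]

\begin{lemma}\label{LE2}
We have $\dot E_2\le-cD_2+Cj^{-1/2}D_1+O(t^{-2})$.
\end{lemma}

\begin{proof}
In the variables $(t,y)$, the equations $LP=LQ=0$ become $P_t=q^2P_{yy}$, and $P_y=\cot\theta$. Hence $(\cot\theta)_t=-(r^2\theta_y)_y$. The derivative of $B$ with respect to $\cot\theta$ is $y-\bar Q(\theta)$.

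By Lemma \ref{Lcurve}(2), on compact time intervals $\sin\theta$ is comparable to $y(m-y)$, and both $\theta_y$ and $q(r^2\theta_y)_y$ are bounded. So $E_2$ is finite, and we may differentiate it and integrate by parts without boundary terms. Since $\bar Q'\theta_y=k/(zK)$ by \eqref{mass}, we obtain
\[
\dot E_2=\int_0^m(1-\bar Q'\theta_y)\,r^2\theta_y\,dy=\int_\RR R^2\Big(z^2k-\frac{zk^2}K\Big)dx .
\]
Using $k\,dx=d\theta$ and \eqref{mass}, we can rewrite this as
\[
\dot E_2=-\int_\RR R^2\,\frac{z(k-\lambda K)^2}K\,dx+\int_0^\pi R^2(z-\lambda)^2d\theta .
\]
The terms containing $\lambda^2$ cancel precisely because $M(\beta)=m$. Now apply Lemma \ref{Losc}, noting that $(\sin\theta)^{-1/2}$ is integrable. The angles attained on $x\ge1.05t$ contribute $O(t^{-2})$, by Lemma \ref{Lright}.
\end{proof}

\noindent{\bf Estimation of the amplitude.} Define
\[
E_1=\int_\RR\omega\varphi G\,dx,\qquad \varphi=2-\frac Qm\in[1,2],\qquad G=\frac{(z-1)^2}2 .
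\]

\begin{lemma}\label{LE1}
If $m$ is large, then $\dot E_1\le-cD_1+CjD_2+O(t^{-2})$.
\end{lemma}

\begin{proof}
As a function of $(p,q)$, $z$ is homogeneous of degree one. Hence
\begin{equation}\label{zeq}
z_t+(|u|^2z)_x=z_{xx}-\gamma(\theta)zk^2,\qquad\gamma=1+R\,(1/R)'' .
\end{equation}
The traveling wave, for which $z=1$ and $k=K$, also satisfies \eqref{zeq}. This gives $\gamma K=-(R^2)'$, and so $0\le\gamma\le2$ by Lemma \ref{Lprof}(3).

Multiply \eqref{zeq} by $z-1$, and use $|u|^2=R^2z^2+\ve$ and $(R^2)_x=-\gamma Kk$. With $J=R^2(z^2-1)^2/4=\frac12(r+R)^2G$, we get
\begin{equation}\label{Geq}
G_t+(|u|^2G+J)_x-G_{xx}+z_x^2=S-\tfrac12\ve_x(z^2-1),
\end{equation}
where
\begin{align*}
S&=\gamma k\big[\tfrac14K(z^4-1)-z(z-1)k\big]\\
&=\gamma z(z-1)k(K-k)+\tfrac14\gamma kK(z-1)^2(z^2+2z-1).
\end{align*}
Multiply \eqref{Geq} by $\omega\varphi$ and integrate. Since $L\varphi=0$ and $\varphi_x=-q/m$,
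\begin{equation}\label{E1}
\dot E_1=-\int\omega\Big(\varphi z_x^2+\frac qmJ-\frac{2q}m(z-1)z_x\Big)dx+\int\omega\varphi S\,dx+I+O(t^{-2}),
\end{equation}
with
\[
I=\int\varphi G\Big[\frac{\omega'}t\Big(r^2+\frac{(r+R)^2}2-\frac xt\Big)+\frac{\omega''}{t^2}\Big]dx .
\]

We estimate the three terms in turn. We have $J\ge\frac15(z-1)^2$, and $q\le2$ on the support of $\omega$. Also
\[
\frac{2q}m|(z-1)z_x|\le\frac12z_x^2+\frac{2q^2}{m^2}(z-1)^2,
\]
and $q/m\ge czK$ by \eqref{mass}. So for $m\ge40$, the first term of \eqref{E1} is at most $-cD_1$.

On the support of $\omega'$ we have $x/t\le1.1$ and $R\ge0.9$, and $r\ge\frac12-o(1)$ by Lemma \ref{Lright}. So the factor multiplying $\omega'/t$ is at least $\frac1{10}$. Since $-\omega'$ is smooth and nonnegative, $|\omega''|\le C|\omega'|^{1/2}$. The square bracket in $I$ is therefore at most $Ct^{-3}$, and $I\le Ct^{-2}$.

To bound $S$ from above, we drop the $-1$ in its last factor, which is allowed because $\gamma kK\ge0$. Put $d=k-\lambda K$. Then $k\le2K+|d|$ and $|k-K|\le|d|+K|z-1|+K|z-\lambda|$. It follows that
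\[
S\le Cz\big(d^2+K^2(z-1)^2+K^2(z-\lambda)^2\big).
\]
Since $K\le Cj$, the first two terms contribute at most $Cj(D_2+D_1)$. Lemma \ref{Losc} gives $K(z-\lambda)^2\le C\sqrt jD_1$ on $x\le1.05t$. By \eqref{mass} and Lemma \ref{Lright}, the third term contributes at most $C\sqrt jD_1+O(t^{-2})$. For small $j$, these multiples of $D_1$ are absorbed.
\end{proof}

Combining Lemmas \ref{LE2} and \ref{LE1}, we find
\[
\frac d{dt}\big(E_1+j^{3/4}E_2\big)+(c-Cj^{1/4})\big(D_1+j^{3/4}D_2\big)\le O(t^{-2}).
\]
Choose $m_2$ so large that $Cj^{1/4}\le c/2$ for $m\ge m_2$. Integration in time proves Proposition \ref{P3}. \qed

\section{Appendix}

\noindent{\bf Proof of Lemma \ref{Lprof}.} In the half-plane $q>0$, equation \eqref{ode} reads
\[
r'=r^3-\sigma_\beta r-j\cos\theta,\qquad r\theta'=j\sin\theta .
\]
So every profile with $q>0$ is a graph $r=R(\theta)$, and its flux is $j^{-1}\int_0^\pi R^2d\theta$. Distinct orbits do not cross, so they have distinct fluxes. The only profile with zero flux is the scalar one. This proves (1).

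Let $\beta>\frac12$. Then $-\beta e_1$ is a saddle with stable direction $e_2$, so there is at most one profile. For $0<\theta<\pi$ we have $r'=j(1-\cos\theta)>0$ on $r=1$, and $r'=-j(1+\cos\theta)<0$ on $r=\beta$. The half-annulus $\beta\le r\le1$ is therefore invariant backwards. Take a limit of the backward orbits through $(\beta,\theta_i)$ as $\theta_i\to\pi$. This gives an orbit with $\beta<R<1$ on $(0,\pi)$. It connects $e_1$ to $-\beta e_1$, since these are the only equilibria in the closed half-annulus.

Thus $\pi\beta^2\le jM\le\pi$. The function $M$ is continuous, because the stable manifold depends continuously on $\beta$. Moreover
\[
\frac{dR}{d\theta}=\frac R{\sin\theta}\Big(\frac{R^3-R}j+R-\cos\theta\Big),
\]
and the right side is strictly increasing in $j$. If $\beta_1<\beta_2$, then $j_{\beta_1}>j_{\beta_2}$. So $R_1-R_2$ can vanish only with positive derivative. It is negative near $\pi$, hence everywhere. Thus $M$ is strictly increasing, and (2) follows.

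For (3), put $v=-r'$ along the profile. Differentiating the equation gives $v'=(3R^2-\sigma_\beta)v-j^2\sin^2\theta/R$. Since $v$ is bounded,
\[
v(x)=\int_x^\infty\exp\Big(-\int_x^{x'}(3R^2-\sigma_\beta)\Big)\frac{j^2\sin^2\theta}R\,dx' .
\]
If $\beta\ge0.9$, then $3R^2-\sigma_\beta\ge1.4$ and $|(\ln\sin\theta)'|\le0.1$. Hence $0\le v\le j^2\sin^2\theta$. Finally, $-dR/d\theta=Rv/(j\sin\theta)$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{Lscal}.} We treat $x\ge st$; on the whole line the boundary is simply absent. Let $w^*(x/t)$ be the entropy solution. Let $\bar w$ solve \eqref{scalar} on $\RR$ for $t\ge T$, with $w\le\bar w$ at $t=T$ and on $x=st$. Then
\[
\int_{st}^\infty(w-\bar w)_+dx\le\int_T^\infty\|g_x\|_{L^1}d\tau .
\]
Both functions are Lipschitz for $t\ge T+1$. So $w\le\bar w$ there, up to an error that vanishes as $T\to\infty$. Lower bounds are obtained in the same way.

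\emph{Step 1: away from the shock.} First take $\bar w(T,\cdot)\ge\max\{w_-,w_+\}+\delta$, with equality outside a compact set. Then $\bar w$ stays above this constant, and converges to it uniformly by the usual $L^1$--$L^\infty$ decay. So the range of $w(t,\cdot)$ approaches the interval between $w_-$ and $w_+$.

Next take step data with the states $w_\pm+\delta$ at a later time $T$. Place the jump just to the left of $sT$ if $w_-\le w_+$, and far to the right otherwise. This solution is monotone in $x$, and $\bar w(t,t\cdot)$ converges to the corresponding entropy solution \cite{Kr}. Its waves are faster than $s$, so the ordering on the boundary holds for all $t\ge T$. Argue likewise from below, and let $\delta\to0$.

If there is no shock, this proves the lemma. Otherwise the shock joins $w_-$ to a state $w_r\ge-w_-/2$, with speed $\sigma$. We have shown that $w-w^*(x/t)\to0$ uniformly outside each cone $|x-\sigma t|<\eta t$. Inside the cone, $w_r-C\eta-o(1)\le w\le w_-+o(1)$.

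\emph{Step 2: the shock layer.} Let $F(w)=w^3-w_-^3-\sigma(w-w_-)$ and $V=w_x-F(w)$. Define $B$ by $B_x=w-w_-$ and $B_t=w_x-w^3+w_-^3+g$. Then $V=B_t+\sigma B_x-g$. With $\cL=\partial_t+3w^2\partial_x-\partial_x^2$, the function $\cL V$ is negligible, and
\[
\cL B=(w-w_-)^2(2w+w_-)+g .
\]

Fix $\delta>0$, take $\eta\ll\delta$ and $T$ large, and work on $\Omega=\{T/2\le t\le T,\ |x-\sigma t|\le\eta t\}$. At points where $w\notin[w_r+\delta,w_--\delta]$, the bounds of Step 1 and $|w_{xx}|\le C$ give $|V|\le C_0\sqrt\delta$. This includes the lateral boundary. At all other points, $\cL B\ge c_\delta>0$. Hence, for large $C_\delta$, the function
\[
(t-T/2)\big(|V|-C_0\sqrt\delta\big)_+-C_\delta B
\]
can attain its maximum over $\Omega$ only where its first term vanishes.

The derivative of $B$ along the left side of $\Omega$ is $o(1)$, and $B_x$ is bounded. So the oscillation of $B$ on $\Omega$ is at most $C\eta T$. We conclude that $|V(T,x)|\le C_0\sqrt\delta+CC_\delta\eta$ in the cone. This bound can be made arbitrarily small.

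Choose $Y(t)$ with $w(t,Y(t))=w^S(0)$. By Step 1, $Y(t)/t\to\sigma$. By Gronwall's inequality, $w(t,Y(t)+\cdot)\to w^S$ locally. Since $F<0$ on $(w_r,w_-)$, in a narrow cone $w$ can cross a given level of this interval only downwards. Together with Step 1, this makes the convergence uniform. \qed

\end{document}
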